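\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\pa{\partial}
\def\dl{\delta}
\def\lm{\lambda}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}

\title[A sharp criterion for surjectivity of the CT map]{A sharp criterion for surjectivity of the Cannon--Thurston map in metric graph bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{Hyperbolic metric spaces, Cannon--Thurston map, metric graph bundles}

\begin{document}

\begin{abstract}
Consider hyperbolic metric graph bundles whose fibers are uniformly hyperbolic and have uniformly coarsely surjective barycenter maps. Halder proved that the Cannon--Thurston map of a fiber is surjective if the fibers have uniformly bounded valence, or are one-ended and proper. We determine exactly which fibers $F$ force surjectivity.
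\begin{enumerate}
\item The Cannon--Thurston map is surjective for all such bundles with fiber $F$ if and only if $\pa F$ is compact.
\item The limit set of $F$ is the whole boundary for all such bundles if and only if every ball in $F$ has finitely many unbounded complementary components.
\end{enumerate}
In particular, properness of one fiber suffices, which answers a question of Halder. We also show that, without properness, a question of Lazarovich, Margolis and Mj on one-ended fibers has a negative answer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Cannon and Thurston \cite{CT} showed that, for a closed hyperbolic $3$-manifold fibering over the circle, the lifted inclusion of the fiber extends to a continuous map from $\pa\mathbb H^2$ onto $\pa\mathbb H^3$. Such boundary extensions are called \emph{Cannon--Thurston (CT) maps}. Mitra constructed them for normal subgroups \cite{Mit1} and for trees of spaces \cite{Mit2}, and Mj and Sardar \cite{MS} constructed them for metric graph bundles $\pi:X\to B$. In the last setting one assumes that $X$ is hyperbolic and that the bundle has \emph{controlled hyperbolic fibers}. This means that the fibers $F_b$ are uniformly hyperbolic and the barycenter maps $\pa^3F_b\to F_b$ are uniformly coarsely surjective. Throughout, $\pa$ denotes the sequential boundary, and spaces need not be proper.

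\begin{question}[{\cite[Question 1.1]{Hal}}]\label{qsn}
Under these assumptions, is the CT map $\pa F_b\to\pa X$ surjective?
\end{question}

For group extensions the answer is yes, by minimality of the boundary action. Bowditch \cite[Theorem 2.6.1]{Bow} gave a positive answer for bundles of hyperbolic planes over $[0,\infty)$. Lazarovich, Margolis and Mj \cite[Question 3.15]{LMM} asked about fibers that are uniformly quasiisometric to a fixed one-ended space. The strongest earlier result that we know is the following; see also \cite[Remark 4.14]{BHLM}.

\begin{theorem}[{Halder, \cite[Theorem 1.5]{Hal}}]\label{thm-halder}
The answer to Question \ref{qsn} is yes if $(A)$ the fibers have uniformly bounded valence, or $(B)$ the fibers are one-ended and proper.
\end{theorem}

Our main theorem replaces $(A)$ and $(B)$ by a condition that is both necessary and sufficient. By an \emph{$F$-bundle} we mean a metric graph bundle, over any base, with controlled hyperbolic fibers, with hyperbolic total space $X$, and with $F$ as one of its fibers. We write $\Lambda_X(F)$ for the limit set of $F$ in $\pa X$.

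\begin{theorem}\label{thm-main}
Let $F$ be a hyperbolic graph with coarsely surjective barycenter map.

$(1)$ The following are equivalent.
\begin{enumerate}
\item[(a)] The CT map $\pa F\to\pa X$ is surjective for every $F$-bundle.
\item[(b)] $\pa F$ is compact.
\item[(c)] $F$ is quasiisometric to a locally finite graph.
\end{enumerate}

$(2)$ The following are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda_X(F)=\pa X$ for every $F$-bundle.
\item[(b)] The complement of every ball in $F$ has only finitely many unbounded components.
\end{enumerate}
In both parts, if $(b)$ fails then $(a)$ fails for a bundle over $[0,\infty)$.
\end{theorem}

\begin{cor}\label{cor-proper}
Let $\pi:X\to B$ be a metric graph bundle with controlled hyperbolic fibers and with $X$ hyperbolic. Suppose that some fiber has compact boundary, for instance that it is proper. Then for every qi embedded connected subgraph $A\subseteq B$, the CT map $\pa(\pi^{-1}(A))\to\pa X$ is surjective.
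\end{cor}

This contains Theorem \ref{thm-halder} and its version for subbundles \cite[Theorem 6.1]{Hal}. It gives a positive answer to \cite[Question 5.5]{Hal}, which asks about proper fibers, and to \cite[Question 5.7(2)]{Hal}. We do not address the existence problem in \cite[Question 5.7(1)]{Hal}.

The positive half of Theorem \ref{thm-main} does not need uniform control of the fibers. The following statement uses the branching constant of Definition \ref{defn-branching}, which measures the coarse surjectivity of the barycenter map.

\begin{theorem}[see Theorem \ref{thm-limit}]\label{thm-subexp}
Let $\pi:X\to B$ be a metric graph bundle with $X$ hyperbolic, and let $b\in V(B)$. Suppose that the hyperbolicity and branching constants of $F_v$ are bounded by a subexponential function of $d_B(b,v)$. If $\Lambda_X(F_b)\ne\pa X$, then the complement of some ball in $F_b$ has infinitely many unbounded components.
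\end{theorem}

Here ``subexponential'' cannot be replaced by any exponential rate (Example \ref{exp-rate}). The negative half of Theorem \ref{thm-main} comes from a realization theorem.

\begin{theorem}\label{thm-realize}
Let $F$ be a hyperbolic graph with coarsely surjective barycenter map, and let $T$ be a bounded complete $\R$-tree. Let $g:\pa F\to T$ be a H\"older map such that the medians of triples of (not necessarily distinct) points of $g(\pa F)$ are dense in $T$. Then there are an $F$-bundle $X\to[0,\infty)$ with $F_0=F$ and a homeomorphism $\pa X\to T$ that carries the CT map to $g$ and $\Lambda_X(F)$ to $\overline{g(\pa F)}$.
\end{theorem}

The fibers of these bundles need not be uniformly quasiisometric to each other. A separate example shows that properness is needed even in the setting of \cite[Question 3.15]{LMM}.

\begin{theorem}\label{thm-book}
There is a one-ended hyperbolic graph $F$ with connected boundary, and an $F$-bundle over $[0,\infty)$ all of whose fibers are isomorphic to $F$, for which the CT map is not surjective.
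\end{theorem}

\noindent{\bf On the proofs.} Suppose $z\in\pa X$ is not a limit point of $F$. We transport $F$ along a path in $B$ that shadows a ray to $z$, and find one ball in $F$ with the following property: if a transported geodesic ever comes visually close to $z$, then the ball separates its original endpoints. This step adapts the comparison of exponential and doubly exponential lengths in \cite[Theorem 2.6.1]{Bow} and \cite[Theorem 5.1]{Hal}, and the ladders of \cite{Mit1}. The new point is that the ball does not depend on the geodesic. Branching in a distant fiber then gives arbitrarily many boundary points that this ball separates from each other. No volume count and no reduction to a ray base is needed.

For the converse we use metrics of the form $\lm^ia+\lm^{-i}c$, which contract $F$ and expand $T$. They are modeled on the singular solvable metric of \cite{CT} and the combinatorial horoballs of \cite{GM}.\smallskip

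\noindent{\bf Organization of the paper.} Section \ref{sec-prelim} collects facts on hyperbolic graphs. Section \ref{sec-bundles} recalls metric graph bundles and gives a general construction. Theorems \ref{thm-subexp} and \ref{thm-realize} are proved in Sections \ref{sec-limit} and \ref{sec-realize}. Section \ref{sec-main} deduces Theorem \ref{thm-main} and Corollary \ref{cor-proper}. Section \ref{sec-examples} contains the two examples, and the Appendix treats metric bundles.

\section{Preliminaries}\label{sec-prelim}

Graphs are connected and have edges of length $1$. A \emph{point} of a graph means a vertex. A \emph{path} is a sequence of vertices in which consecutive terms are equal or adjacent. We put $\N_0=\N\cup\{0\}$. A $k$-qi embedding is a $(k,k)$-quasiisometric embedding.

The Gromov product is $(x,y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. A pseudometric space is \emph{$\dl$-hyperbolic} if
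\begin{equation}\label{eq-hyp}
(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\dl
\end{equation}
for all $w,x,y,z$. If this holds for one $w$, then it holds for all $w$ with constant $2\dl$. For graphs we also require that $\dl\ge1$ and that geodesic triangles are $\dl$-thin. This changes $\dl$ by at most a universal factor.

We use the following standard facts about a $\dl$-hyperbolic graph $Y$; see \cite[Chapter III.H]{BH} and \cite{Vai}.
\begin{enumerate}
\item[(H1)] $(x,y)_w\le d(w,[x,y])\le(x,y)_w+\dl$.
\item[(H2)] If a path of length at most $\ell$, where $\ell\ge1$, joins $x$ to $y$, then every point of $[x,y]$ is within $\dl\log_2\ell+1$ of that path \cite[III.H.1.6]{BH}.
\item[(H3)] If $\phi$ is a $k$-qi embedding of a graph into $Y$, then $\phi([x,y])$ lies in the $K\dl$-neighborhood of $[\phi(x),\phi(y)]$, where $K$ depends only on $k$. This is \cite[III.H.1.7]{BH} applied after rescaling by $1/\dl$.
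\item[(H4)] A geodesic space that qi embeds in a hyperbolic geodesic space is hyperbolic, and the embedding distorts Gromov products by at most an affine function in each direction. The constants depend only on the given ones. A quasiisometry induces a homeomorphism of boundaries.
\end{enumerate}

\subsection{Gromov boundary and Cannon--Thurston map}
For $x,y\in Y\cup\pa Y$, let $(x,y)_w$ be the infimum of $\liminf(x_n,y_n)_w$ over all sequences representing $x$ and $y$. Points of $Y$ are represented by constant sequences. Then \eqref{eq-hyp} still holds, and any representing sequences satisfy
\begin{equation}\label{eq-lim}
(x,y)_w\le\liminf(x_n,y_n)_w\le\limsup(x_n,y_n)_w\le(x,y)_w+2\dl .
\end{equation}
A sequence $y_n$ converges to $\xi\in\pa Y$ exactly when $(y_n,\xi)_w\to\infty$.

Fix $o\in Y$. There are $\epsilon\in(0,1]$ and a symmetric function $\varrho$ on $(Y\cup\pa Y)^2$ that satisfies the triangle inequality and
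\begin{equation}\label{eq-visual}
\tfrac12e^{-\epsilon(x,y)_o}\le\varrho(x,y)\le e^{-\epsilon(x,y)_o}.
\end{equation}
Its restriction to $\pa Y$ is a complete metric, called a \emph{visual metric}. For these facts see \cite[Section 5]{Vai}. H\"older maps on $\pa Y$ are defined using this metric.

The \emph{limit set} $\Lambda_Y(A)$ of $A\subseteq Y$ is the closed set of all limits in $\pa Y$ of sequences in $A$. Let $F$ be a subgraph of a hyperbolic graph $X$ that is hyperbolic in its own path metric. A \emph{CT map} is a continuous map $\pa F\to\pa X$ that sends the limit in $\pa F$ of a sequence in $F$ to its limit in $\pa X$. Its image lies in $\Lambda_X(F)$.

The next lemma is the summation argument familiar from \cite{Flo}.

\begin{lemma}\label{lem-extend}
Let $Y$ be a hyperbolic graph, $T$ a complete metric space and $\theta\in(0,1)$. Suppose $G:Y\to T$ satisfies $d_T(G(x),G(y))\le C\theta^{d(o,x)}$ for all adjacent $x,y$. Then there is a continuous map $\pa G:\pa Y\to T$ such that $G(y_n)\to\pa G(\xi)$ whenever $y_n\to\xi$.
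\end{lemma}

\begin{proof}
Let $x,y$ be any vertices and put $j_0=d(o,x)-(x,y)_o$. By the triangle inequality, the $j$-th vertex of $[x,y]$ is at distance at least $(x,y)_o+|j-j_0|$ from $o$. Summing along $[x,y]$ gives $d_T(G(x),G(y))\le\frac{2C}{1-\theta}\theta^{(x,y)_o}$, and the lemma follows.
\end{proof}

\subsection{Barycenters and branching}

\begin{defn}\label{defn-branching}
A hyperbolic space $Y$ is \emph{$L$-branching at $y$} if there are $\xi_1,\xi_2,\xi_3\in\pa Y$ with $(\xi_j,\xi_l)_y\le L$ for $j\ne l$. It is \emph{$L$-branching} if this holds at every point.
\end{defn}

If $Y$ is $L$-branching at $y$, then it is $(L+d(y,y'))$-branching at $y'$. In a $\dl$-hyperbolic graph, $(\xi,\eta)_y$ is the distance from $y$ to a uniform quasigeodesic line joining $\xi$ and $\eta$, up to an error depending on $\dl$. A point close to all three sides of an ideal triangle is close to its barycenter \cite[Lemma 2.7]{MS}. So a family of uniformly hyperbolic graphs has uniformly coarsely surjective barycenter maps if and only if it is uniformly branching. We work with the second formulation.

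\begin{lemma}\label{lem-branch}
Let $\Delta\in\N$, let $Y$ be a $\Delta$-hyperbolic, $\Delta$-branching graph, and let $o,y\in Y$.

$(1)$ Let $\xi_1,\xi_2,\xi_3$ witness the branching at $y$. At least two of them satisfy $(y,\xi_j)_o\ge d(o,y)-4\Delta$. We denote one such point by $\xi_y$.

$(2)$ For every $N\in\N$ there are $\eta_1,\dots,\eta_N\in\pa Y$ with $(\eta_j,\eta_l)_y\le10N\Delta$ for $j\ne l$.
\end{lemma}

\begin{proof}
$(1)$ By \eqref{eq-hyp}, at most one $\xi_j$ has $(\xi_j,o)_y>2\Delta$. Now use \eqref{eq-lim} and the identity $(y,u)_o=d(o,y)-(u,o)_y$ for $u\in Y$.

$(2)$ Choose $y'$ with $d(y,y')\ge10N\Delta$, and let $x_j\in[y,y']$ be at distance $r_j=10j\Delta$ from $y$. Of three points witnessing the branching at $x_j$, at most one has $(\,\cdot\,,y)_{x_j}>2\Delta$, and at most one has $(\,\cdot\,,y')_{x_j}>2\Delta$. Let $\eta_j$ be one that has neither property. For $u\in Y$ we have
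\[
(u,y')_y=r_j-(u,y)_{x_j}+(u,y')_{x_j}.
\]
So $|(\eta_j,y')_y-r_j|\le4\Delta$ by \eqref{eq-lim}. If $j<l$, then $(\eta_l,y')_y-\Delta>(\eta_j,y')_y$. Hence \eqref{eq-hyp} forces $(\eta_j,\eta_l)_y\le(\eta_j,y')_y+\Delta\le r_j+5\Delta\le10N\Delta$.
\end{proof}

\begin{remark}\label{rmk-components}
Let $B(o,R)$ be a closed ball in a hyperbolic graph $Y$. By (H1), vertices with $(x,y)_o>R$ lie in the same component of $Y\setminus B(o,R)$. So the tails of all sequences converging to a given $\xi\in\pa Y$ lie in one unbounded component, and we say that this component \emph{contains} $\xi$. Points of $Y\cup\pa Y$ with Gromov product greater than $R$ at $o$ lie in the same component. In particular, the components partition $\pa Y$ into open sets. If $Y$ is branching, then every unbounded component contains a boundary point, by Lemma \ref{lem-branch}(1). We call $Y$ \emph{one-ended} if the complement of every ball has exactly one unbounded component.
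\end{remark}

\section{Metric graph bundles}\label{sec-bundles}

\begin{defn}[{\cite[Definition 1.5]{MS}}]
Let $f:\N\to\N$. A surjective simplicial map of graphs $\pi:X\to B$ is an \emph{$f$-metric graph bundle} if the following hold.
\begin{enumerate}
\item Each fiber $F_v=\pi^{-1}(v)$, $v\in V(B)$, is a connected subgraph. Its path metric $d_v$ satisfies $d_v(x,y)\le f(n)$ whenever $d_X(x,y)\le n$.
\item If $u,v$ are adjacent, then each vertex of $F_u$ is adjacent to a vertex of $F_v$.
\end{enumerate}
\end{defn}

A map $F_u\to F_v$ that moves each vertex along an edge is a quasiisometry, with constants depending only on $f$ \cite[Proposition 1.7]{MS}.

The bundle satisfies the \emph{flaring condition} if for each $k\ge1$ there are $n,M\in\N$ and $\mu>1$ with the following property. Take two $k$-qi embeddings of $[-n,n]$ into $X$ that lift the same geodesic of $B$. If their fiber distance at $0$ is some $d\ge M$, then their fiber distance at $n$ or at $-n$ is at least $\mu d$.

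\begin{theorem}\label{thm-known}
Let $\pi:X\to B$ be a metric graph bundle with controlled hyperbolic fibers.

$(1)$ \textup{(\cite[Theorem 4.3]{MS})} If $B$ is hyperbolic and the flaring condition holds, then $X$ is hyperbolic.

$(2)$ \textup{(\cite[Remark 4.4, Theorem 5.3]{MS}, \cite[Theorem 5.2]{KS})} Suppose $X$ is hyperbolic and $A\subseteq B$ is a qi embedded connected subgraph, possibly a single vertex. Then $\pi^{-1}(A)$ is hyperbolic, and its inclusion in $X$ admits a CT map.
\end{theorem}

\subsection{Bundles from two pseudometrics}
Let $a$ and $c$ be pseudometrics on a set $V$, and let $\lm>1$ and $E\ge1$. Put
\[
D_i=\lm^ia+\lm^{-i}c\qquad(i\in\N_0).
\]
Let $X$ be the graph with vertex set $V\times\N_0$ and the following edges. A \emph{vertical} edge joins $(p,i)$ to $(p,i+1)$. A \emph{horizontal} edge joins $(p,i)$ to $(q,i)$ if $p\ne q$ and $D_i(p,q)\le E$. Let $\pi:X\to[0,\infty)$ be the projection. Vertical rays are geodesics, because $\pi$ is $1$-Lipschitz. Consider the following conditions.
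\begin{enumerate}
\item[(C1)] For all $i$, any $p,q\in V$ are joined by a chain of at most $D_i(p,q)+E$ steps, each of $D_i$-length at most $E$.
\item[(C2)] The spaces $(V,D_i)$ are uniformly hyperbolic.
\item[(C3)] The spaces $(V,D_i)$ are uniformly branching.
\end{enumerate}

\begin{lemma}\label{lem-construct}
Under \textup{(C1)} and \textup{(C2)}, $\pi$ is a metric graph bundle with uniformly hyperbolic fibers $F_i$. The identity maps $(V,D_i)\to F_i$ are uniform quasiisometries, and they distort Gromov products by a uniform affine function. If \textup{(C3)} also holds, then the fibers are controlled and $X$ is hyperbolic.
\end{lemma}

\begin{proof}
By (C1), $F_i$ is connected and $D_i/E\le d_i\le D_i+E$. Since $D_i\le\lm^{|i-j|}D_j$, we have
\begin{equation}\label{eq-proper}
d_X((p,i),(q,j))\le m\ \Longrightarrow\ D_i(p,q)\le mE\lm^m .
\end{equation}
So $\pi$ is a metric graph bundle. Every $\dl$-hyperbolic metric space embeds isometrically in a $\dl$-hyperbolic geodesic space \cite[Theorem 4.1]{BS}. Apply this to the metric quotient of $(V,D_i)$. Then (H4) shows that the $F_i$ are uniformly hyperbolic and gives the claim on Gromov products. In particular, (C3) implies that the fibers are controlled.

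By Theorem \ref{thm-known}(1), it remains to check flaring. Choose $n$ with $\lm^n\ge6E$. Let $(p_j,j)$ and $(q_j,j)$, for $|j-i|\le n$, be two $k$-qi lifts. By \eqref{eq-proper}, both $D_j(p_j,p_i)$ and $D_j(q_j,q_i)$ are at most a constant $C=C(k,n)$. We also have $D_{i+n}+D_{i-n}\ge\lm^nD_i$. So for one of $j=i\pm n$,
\[
d_j(p_j,q_j)\ge\tfrac1E\big(\tfrac12\lm^nD_i(p_i,q_i)-2C\big)\ge3d_i(p_i,q_i)-3E-2C .
\]
This is at least $2d_i(p_i,q_i)$ as soon as $d_i(p_i,q_i)\ge3E+2C$.
\end{proof}

\section{The limit set of a fiber}\label{sec-limit}

The following is the precise form of Theorem \ref{thm-subexp}.

\begin{theorem}\label{thm-limit}
Let $\pi:X\to B$ be an $f$-metric graph bundle with $X$ hyperbolic. Let $b\in V(B)$ and $o\in F=F_b$. Let $\Delta:\N_0\to\N$ be nondecreasing, with $\frac1n\log\Delta(n)\to0$. Suppose that each $F_v$ is $\Delta(d_B(b,v))$-hyperbolic and $\Delta(d_B(b,v))$-branching. If $\Lambda_X(F)\ne\pa X$, then for some $R_0$ infinitely many components of $F\setminus B_F(o,R_0)$ contain points of $\pa F$.
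\end{theorem}

\begin{proof}
For $x\in X$ write $|x|=d_X(o,x)$ and $h(x)=d_B(b,\pi(x))$. Geodesics of $B$ lift to paths in $X$, so $h(x)=d_X(x,F)\le|x|$. Let $\varrho$ and $\epsilon$ be as in \eqref{eq-visual} for $(X,o)$. Fix $z\in\pa X\setminus\Lambda_X(F)$. Then there is $r>0$ with $\varrho(y,z)\ge5r$ for all $y\in F$.\smallskip

\noindent\underline{Step 1: Points near $z$.} Put $R=\epsilon^{-1}\log(1/r)$. We claim that for $x\in X$,
\begin{equation}\label{eq-radial}
\varrho(x,z)\le4r\ \Longrightarrow\ |x|\le h(x)+R .
\end{equation}
Indeed, choose $y\in F$ with $d_X(x,y)=h(x)$. Then $\varrho(x,y)\ge r$, so $|x|-h(x)\le(x,y)_o\le R$.

There is a quasigeodesic ray from $o$ to $z$ \cite[Lemma 2.4]{MS}. Interpolating it gives a path $\gamma:\N_0\to X$ with $\gamma(0)=o$, $\gamma(t)\to z$ and $|\gamma(t)|\ge t/k-k$ for some $k\ge1$. Put $v_t=\pi(\gamma(t))$, and write $(F_t,d_t)$ for the fiber over $v_t$. Thus $F_0=F$. Since $d_B(b,v_t)\le t$, the graph $F_t$ is $\Delta(t)$-hyperbolic and $\Delta(t)$-branching.

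By \eqref{eq-radial}, there is $t_0$ with $d_B(b,v_t)\ge t/(2k)$ for all $t\ge t_0$. Put $\theta=e^{-\epsilon/(2k)}<1$. For $t\ge t_0$, equal or adjacent vertices of $F_t\cup F_{t+1}$ have Gromov product at least $t/(2k)-1/2$ at $o$ in $X$. Therefore, if $t\ge t_0$ and $\ell\ge1$, and if $x,y$ are joined by a path of length at most $\ell$ with vertices in $F_t\cup F_{t+1}$, then
\begin{equation}\label{eq-small}
\varrho(x,y)\le2\ell\theta^t .
\end{equation}

\noindent\underline{Step 2: Transport along $(v_t)$.} If $v_t=v_{t+1}$, let $\phi_t:F_t\to F_{t+1}$ be the identity. Otherwise let $\phi_t$ move each vertex along an edge. These maps are uniform quasiisometries. Using (H3), choose $K\ge2$ such that every $\phi_t$ is $K$-Lipschitz and maps each geodesic $[x,y]$ into the $K\Delta(t+1)$-neighborhood of $[\phi_t(x),\phi_t(y)]$. Put $\Phi_t=\phi_{t-1}\circ\dots\circ\phi_0:F\to F_t$.

Since $\Delta$ is subexponential, there is $m\ge t_0$ with
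\begin{equation}\label{eq-sum}
\sum_{t\ge m}2\big(1+K\Delta(t+1)\big)\theta^t\le r .
\end{equation}
Define $R_0=f(\lceil(K+2)m+R\rceil)$.\smallskip

\noindent{\em Claim}: {\em Let $x,y\in F\setminus B_F(o,R_0)$ and $n\ge m$. Suppose that a geodesic of $F_n$ from $\Phi_n(x)$ to $\Phi_n(y)$ contains a vertex $q_n$ with $\varrho(q_n,z)\le r$. Then $x$ and $y$ lie in different components of $F\setminus B_F(o,R_0)$.}\smallskip

\noindent{\em Proof of Claim}: For $t>n$ choose a geodesic $\sigma_t$ of $F_t$ from $\Phi_t(x)$ to $\Phi_t(y)$. Choose vertices $q_t\in\sigma_t$ inductively so that $d_{t+1}(\phi_t(q_t),q_{t+1})\le K\Delta(t+1)$ for all $t\ge n$. By \eqref{eq-small} and \eqref{eq-sum},
\begin{equation}\label{eq-near}
\varrho(q_t,z)\le2r\qquad\text{for all }t\ge n .
\end{equation}

Suppose that a path $\beta_0$ of length $\ell\ge1$ joins $x$ to $y$ in $F\setminus B_F(o,R_0)$. Define $\beta_{t+1}$ by joining the $\phi_t$-images of consecutive vertices of $\beta_t$ by geodesics of $F_{t+1}$. Then $\beta_t$ joins $\Phi_t(x)$ to $\Phi_t(y)$ in $F_t$ and has length at most $K^t\ell$. Moreover, each vertex of $\beta_{t+1}$ is joined to a vertex of $\beta_t$ by a path of length at most $K+1$ in $F_t\cup F_{t+1}$. We show that
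\begin{equation}\label{eq-far}
\varrho(u,z)>3r\qquad\text{for all }t\ge m\text{ and }u\in\beta_t .
\end{equation}
If this fails, follow the short paths back from $u$ to a vertex $u'\in\beta_m$. By \eqref{eq-small} and \eqref{eq-sum}, we get $\varrho(u',z)\le4r$. So $|u'|\le m+R$ by \eqref{eq-radial}. Going back $m$ more times gives $u''\in\beta_0$ with $|u''|\le(K+2)m+R$. Then $u''\in B_F(o,R_0)$, contrary to the choice of $\beta_0$. This proves \eqref{eq-far}.

By (H2) in $F_t$, some $u_t\in\beta_t$ satisfies $d_t(q_t,u_t)\le\Delta(t)\log_2(K^t\ell)+1$. Combining \eqref{eq-near}, \eqref{eq-far} and \eqref{eq-small}, we obtain
\[
r<\varrho(q_t,u_t)\le2\theta^t\big(\Delta(t)(t\log_2K+\log_2\ell)+1\big)\qquad\text{for all }t\ge n .
\]
The right side tends to $0$. This contradiction proves the Claim.\smallskip

\noindent\underline{Step 3: Many components.} Let $N\in\N$. Choose $n\ge m$ so large that
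\[
\varrho(\gamma(n),z)\le r/2\qquad\text{and}\qquad28N\Delta(n)\theta^n\le r/2 .
\]
Lemma \ref{lem-branch}(2) gives $N$ points of $\pa F_n$ whose pairwise Gromov products at $\gamma(n)$ in $F_n$ are at most $10N\Delta(n)$. Since $\Phi_n$ is a quasiisometry, they are the images of points $\eta_1,\dots,\eta_N\in\pa F$.

Choose $x_j\in F$ far along a sequence converging to $\eta_j$. We may assume that $x_j$ lies in the component of $F\setminus B_F(o,R_0)$ containing $\eta_j$. By \eqref{eq-lim}, we may also assume that $(\Phi_n(x_j),\Phi_n(x_l))_{\gamma(n)}\le13N\Delta(n)$ in $F_n$ for $j\ne l$. By (H1), the geodesic $[\Phi_n(x_j),\Phi_n(x_l)]$ has a vertex $q$ with $d_n(q,\gamma(n))\le14N\Delta(n)$. Then $\varrho(q,z)\le r$ by \eqref{eq-small}. The Claim now shows that $\eta_1,\dots,\eta_N$ lie in $N$ different components. As $R_0$ does not depend on $N$, the theorem follows.
\end{proof}

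\begin{cor}\label{cor-compact}
Assume the hypotheses of Theorem \ref{thm-limit} on the bundle, and let $\pa F$ be compact. Then every $z\in\pa X$ is the limit of a sequence in $F$ that also converges to a point of $\pa F$. In particular, the CT map $\pa F\to\pa X$ is surjective whenever it exists.
\end{cor}

\begin{proof}
By Remark \ref{rmk-components} and compactness, only finitely many components of the complement of a ball contain points of $\pa F$. So Theorem \ref{thm-limit} gives $y_n\in F$ with $y_n\to z$. Necessarily $d_F(o,y_n)\to\infty$. After passing to a subsequence, the points $\xi_{y_n}$ of Lemma \ref{lem-branch}(1) converge to some $\xi\in\pa F$. Since $(y_n,\xi_{y_n})_o\to\infty$ in $F$, inequality \eqref{eq-hyp} gives $y_n\to\xi$.
\end{proof}

\section{Bundles over $[0,\infty)$ with prescribed Cannon--Thurston map}\label{sec-realize}

\begin{proof}[Proof of Theorem \ref{thm-realize}]
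Let $F$ be $\dl$-hyperbolic. Fix $o\in F$, and write $|x|=d_F(o,x)$. The letter $C$ denotes various constants that are independent of the level $i$ and of the points considered. There is $\alpha>0$ with $d_T(g(\xi),g(\eta))\le Ce^{-\alpha(\xi,\eta)_o}$ for all $\xi,\eta\in\pa F$.

For $x\in F$ put $t_x=g(\xi_x)$, with $\xi_x$ as in Lemma \ref{lem-branch}(1). By \eqref{eq-hyp}, $(\xi_x,\xi_y)_o\ge(x,y)_o-C$. Moreover, $t_{y_n}\to g(\xi)$ whenever $y_n\to\xi$. Define $V\subseteq F\times T$ by
\[
V=(\{o\}\times T)\cup\{(u,t_x):x\in F,\ u\text{ lies on a geodesic from }o\text{ to }x\}.
\]
If $(x,t)\in V$ and $u$ lies on a geodesic $[o,x]$, then $(u,t)\in V$. Gromov products at $o$ do not increase when points move toward $o$ along geodesics, and $T$ is bounded. Hence
\begin{equation}\label{eq-holder}
d_T(t,s)\le Ce^{-\alpha(x,y)_o}\qquad\text{for all }(x,t),(y,s)\in V .
\end{equation}
Passing to limits, this also holds if one or both points have the form $(\xi,g(\xi))$ with $\xi\in\pa F$. For all such pairs and every fixed $M$, it follows that
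\begin{equation}\label{eq-key}
(x,y)_o\ge2^i-M\ \Longrightarrow\ 2^id_T(t,s)\le C(M).
\end{equation}

We apply Lemma \ref{lem-construct} with $\lm=2$ and
\[
D_i((x,t),(y,s))=2^id_T(t,s)+2^{-i}d_F(x,y).
\]
The $D_i$-Gromov product of $(x,t)$ and $(y,s)$ at $(u,r)$ is $2^{-i}(x,y)_u+2^i(t,s)_r$.\smallskip

\noindent\underline{Condition (C1).} Let $p=(x,t)$ and $q=(y,s)$ be points of $V$.

If $(x,y)_o<2^i$, travel from $p$ to $(o,t)$, then to $(o,s)$, and then to $q$, along geodesics of $F$ and $T$. The total $D_i$-length is $D_i(p,q)+2^{1-i}(x,y)_o\le D_i(p,q)+2$.

If $(x,y)_o\ge2^i$, let $x'\in[o,x]$ and $y'\in[o,y]$ be at distance $\lfloor(x,y)_o\rfloor$ from $o$. Travel from $p$ to $(x',t)$, jump to $(y',s)$, and travel on to $q$. The jump has $D_i$-length at most $C$, by thinness and \eqref{eq-key}. The other two legs have total length at most $D_i(p,q)+2$.

In both cases, cut each geodesic leg into steps of $D_i$-length $1$ and at most one shorter step. This proves (C1) for a suitable $E$, which we now fix.\smallskip

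\noindent\underline{Condition (C2).} Let $(x_j,t_j)\in V$ for $j=1,2,3$. Put $P_{jl}=2^{-i}(x_j,x_l)_o$ and $Q_{jl}=2^i(t_j,t_l)_{t_o}$. We must show that
\[
P_{13}+Q_{13}\ge\min\{P_{12}+Q_{12},\,P_{23}+Q_{23}\}-C .
\]
By symmetry we may assume $P_{12}\ge P_{23}$. If $P_{12}<1$, the inequality follows from $Q_{13}\ge\min\{Q_{12},Q_{23}\}$, which holds because $T$ is a tree. If $P_{12}\ge1$, then $2^id_T(t_1,t_2)\le C$ by \eqref{eq-key}, so $Q_{13}\ge Q_{23}-C$. Also $P_{13}\ge P_{23}-\dl$. Adding these two estimates proves the inequality.\smallskip

\noindent\underline{Condition (C3).} Given $\xi\in\pa F$, choose $y_n\to\xi$. The sequence $(y_n,t_{y_n})$ defines a point $\hat\xi$ of the boundary of $(V,D_i)$. By \eqref{eq-lim}, the $D_i$-Gromov product of $\hat\xi$ and $\hat\eta$ at $(x,t)$ is at most
\begin{equation}\label{eq-product}
2^{-i}\big((\xi,\eta)_x+2\dl\big)+2^i\,(g(\xi),g(\eta))_t .
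\end{equation}

\noindent{\em Case} 1: $|x|\ge2^i$. Let $\xi_1,\xi_2,\xi_3$ witness the branching of $F$ at $x$. By Lemma \ref{lem-branch}(1) and \eqref{eq-key}, at least two of them satisfy $2^id_T(t,g(\xi_j))\le C$. Every pair includes one of these two, and $(s,s')_t\le\min\{d_T(t,s),d_T(t,s')\}$. So \eqref{eq-product} is at most $C$ for each pair, and $(V,D_i)$ is $C$-branching at $(x,t)$.

\noindent{\em Case} 2: $|x|<2^i$. Choose $\eta_1,\eta_2,\eta_3\in\pa F$ such that the median $s$ of the points $g(\eta_j)$ satisfies $d_T(s,t)\le2^{-i}$. Then $D_i((x,t),(o,s))\le2$, so it suffices to prove branching at $(o,s)$.

If $(\eta_j,\eta_l)_o<2^i$ for all $j\ne l$, then \eqref{eq-product} at $(o,s)$ is at most $1+2\dl$ for each pair, and we are done. Otherwise, say $(\eta_1,\eta_2)_o\ge2^i$. Since $s\in[g(\eta_1),g(\eta_2)]$, \eqref{eq-key} gives $2^id_T(s,g(\eta_1))\le C$. Choose $y'\in F$ with $(y',\eta_1)_o\ge2^i$, and let $y\in[o,y']$ have $|y|=2^i$. Then $(y,\eta_1)_o\ge2^i-\dl$, so $2^id_T(t_y,g(\eta_1))\le C$. Thus $D_i((o,s),(y,t_y))\le C$, and Case 1 applies at $(y,t_y)$.\smallskip

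Lemma \ref{lem-construct} now gives a hyperbolic bundle $X'\to[0,\infty)$ with controlled hyperbolic fibers $F_i'$.\smallskip

\noindent\underline{The boundary of $X'$.} Take the base point $w=((o,t_o),0)$, and write $\|P\|=d_{X'}(w,P)$. For $P=((x,t),i)$ put $G(P)=t$, and let $j$ be the least integer with $j\ge i$ and $|x|\le2^j$. From $P$ we can go up to level $j$, cross to $((o,t),j)$ in at most one step, go down to level $0$, and reach $w$ in at most $C$ more steps. So $\|P\|\le2j+C$.

The map $G$ is constant along vertical edges. Suppose $P$ is adjacent to $((y,s),i)$. Then $d_T(t,s)\le E2^{-i}$ and $d_F(x,y)\le E2^i$. If $|x|\le2E2^i$, then $j\le i+C$, and so $d_T(t,s)\le C2^{-j}$. Otherwise $(x,y)_o\ge|x|/2\ge2^{j-2}$, and \eqref{eq-holder} gives the same bound. Hence $d_T(t,s)\le C2^{-\|P\|/2}$. By Lemma \ref{lem-extend}, $G$ induces a continuous map $\pa G:\pa X'\to T$.

Let $z_t\in\pa X'$ be the endpoint of the vertical ray over $(o,t)$. Then $\pa G(z_t)=t$. If $d_T(t,s)\le2^{-i}$, the rays over $(o,t)$ and $(o,s)$ are at distance at most $1$ at level $i$. So $(z_t,z_s)_w\ge i-C$, and $t\mapsto z_t$ is continuous.

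The upward vertical ray from any vertex $P$ eventually stays within distance $1$ of the ray over $(o,G(P))$. Its $m$-th vertex is at distance at least $\max\{m,\|P\|-m\}\ge\|P\|/2$ from $w$. So $(P,z_{G(P)})_w\ge\|P\|/2-C$ by (H1). Consequently,
\begin{equation}\label{eq-conv}
\|P_n\|\to\infty\ \text{ and }\ G(P_n)\to t\quad\Longrightarrow\quad P_n\to z_t .
\end{equation}
In particular $z=z_{\pa G(z)}$ for every $z\in\pa X'$. Thus $\pa G$ is a homeomorphism.\smallskip

\noindent\underline{The initial fiber.} Since $T$ is bounded, $(x,t)\mapsto x$ is a surjective quasiisometry $F_0'\to F$. Form $X$ from $X'$ by adding a copy of $F$ below $F'_0$, joining each $((x,t),0)$ to $x$, and renumbering the levels. The inclusion $X'\to X$ is a quasiisometry, with a coarse inverse given on $F$ by $x\mapsto((x,t_x),0)$. It follows that $X$ is an $F$-bundle with $F_0=F$, and that $\pa X=\pa X'$.

If $y_n\to\xi$ in $F$, then $y_n\to z_{g(\xi)}$ in $X$ by \eqref{eq-proper} and \eqref{eq-conv}. So $\pa G$ carries the CT map to $g$. Finally, $\pa G(\Lambda_X(F))$ is closed and contains $g(\pa F)$. It lies in $\overline{g(\pa F)}$ because every $t_x$ lies in $g(\pa F)$.
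\end{proof}

\section{Main Theorem}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-main}(1)}
The implication (b)$\Rightarrow$(a) follows from Theorem \ref{thm-known}(2) and Corollary \ref{cor-compact}, with $\Delta$ constant.

For (a)$\Rightarrow$(b), suppose $\pa F$ is not compact. It is complete, so it is not totally bounded. Hence there are $s>0$ and points $\zeta_1,\zeta_2,\ldots\in\pa F$ with pairwise visual distances at least $2s$. Let $q_1,q_2,\dots$ enumerate $\Q\cap(0,1]$, and define a Lipschitz map $g:\pa F\to[0,1]$ by
\[
g(\xi)=\min\Big\{1,\ \inf_n\big(q_n+\varrho(\xi,\zeta_n)/s\big)\Big\}.
\]
For each $\xi$, at most one term in the infimum is less than $1$, and every term is positive. So $g(\xi)>0$. Also $g(\zeta_n)=q_n$, so the image of $g$ is dense. Theorem \ref{thm-realize} with $T=[0,1]$ gives an $F$-bundle over $[0,\infty)$ whose CT map misses the point $0$.

The implication (c)$\Rightarrow$(b) is standard. For (b)$\Rightarrow$(c), fix $n$ and cover $\pa F$ by finitely many sets within each of which all Gromov products at $o$ are at least $n$. Suppose $x,y$ are at distance $n$ from $o$, and $\xi_x,\xi_y$ lie in the same set. Then Lemma \ref{lem-branch}(1) and \eqref{eq-hyp} give $d_F(x,y)\le s$, where $s\ge1$ does not depend on $n$. So a maximal set of vertices with pairwise distances greater than $s$ meets each ball in a finite set. Joining its points at distance at most $2s+1$ gives a locally finite graph quasiisometric to $F$.\qed

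\subsection{Proof of Theorem \ref{thm-main}(2)}
The implication (b)$\Rightarrow$(a) is Theorem \ref{thm-limit} with $\Delta$ constant.

For the converse we need a suitable tree. Let $W$ be the countable set of finite subsets of $\Q\cap(0,1)$. For distinct $u,w\in W$ put $m(u,w)=\min(u\mathbin\triangle w)$, and put $m(w,w)=1$. Then $m(u,w)\ge\min\{m(u,v),m(v,w)\}$. So the formula
\[
d\big((s,u),(t,w)\big)=s+t-2\min\{s,t,m(u,w)\}
\]
defines a pseudometric on $[0,1]\times W$ whose metric quotient is a bounded $\R$-tree. Let $T$ be its completion. The \emph{tips} $(1,w)$ are at distance $1$ from the root $(0,\emptyset)$. For rational $q\in(0,1)$, the point $(q,w)$ is the median of the tips indexed by $w$, $w\mathbin\triangle\{q\}$ and $w\mathbin\triangle\{q/2\}$. So the medians of tips are dense in $T$.

Now suppose that $F\setminus B(o,R)$ has infinitely many unbounded components. By Remark \ref{rmk-components}, each of them contains a point of $\pa F$. Map the set of these components onto the set of tips, and let $g(\xi)$ be the tip assigned to the component containing $\xi$. The map $g$ is bounded, and $g(\xi)=g(\eta)$ whenever $(\xi,\eta)_o>R$. So $g$ is Lipschitz. In the bundle given by Theorem \ref{thm-realize}, the root does not belong to the limit set of $F$.\qed

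\subsection{Proof of Corollary \ref{cor-proper}}
All fibers are quasiisometric, so all of them have compact boundary. Let $b\in V(A)$, $Y=\pi^{-1}(A)$ and $z\in\pa X$. By Corollary \ref{cor-compact}, there are $y_n\in F_b$ that converge to $z$ in $X$ and to a point of $\pa F_b$ in $F_b$. By Theorem \ref{thm-known}(2), $Y$ is hyperbolic. The same theorem, applied to the bundle $Y\to A$, shows that $y_n$ converges to some $\zeta\in\pa Y$. The CT map $\pa Y\to\pa X$ sends $\zeta$ to $z$.\qed

\section{Examples}\label{sec-examples}

\subsection{The subexponential bound is optimal}
It is known that uniform hyperbolicity of the fibers does not by itself give surjectivity \cite[Remark 3.14]{LMM}. The following example shows that any exponential growth of the branching constant is too much.

\begin{example}\label{exp-rate}
Fix $\lm>1$. Apply Lemma \ref{lem-construct} with $V$ the trivalent tree $T_3$, including the interior points of its edges. Take $a$ to be the tree metric, $c=0$ and $E=1$. We get a bundle $X$ whose fibers $F_i$ are uniformly hyperbolic and $C\lm^i$-branching. Its fiber $F_0$ has compact boundary.

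To see that $X$ is hyperbolic, attach a line to $T_3$ at every point, and repeat this countably many times. The union $T'$ is a $0$-branching $\R$-tree, so the bundle $X'$ built from $T'$ in the same way is hyperbolic. The nearest point projection $T'\to T_3$ induces a $1$-Lipschitz retraction $X'\to X$. So $X$ is isometrically embedded in $X'$, and hence hyperbolic.

Fix $t\in T_3$ and put $G(p,i)=\min\{1,a(t,p)\}$. An edge at level $i$ changes $G$ by at most $\lm^{-i}$. If it changes $G$ at all, then its endpoints are within distance $i+2$ of $(t,0)$. So Lemma \ref{lem-extend} applies. The map $\pa G$ equals $1$ on $\Lambda_X(F_0)$, and it equals $0$ at the endpoint of the vertical ray over $t$. Thus $\Lambda_X(F_0)\ne\pa X$, although every ball in $F_0$ has finitely many unbounded complementary components.
\end{example}

\subsection{A fixed one-ended fiber}

\begin{proof}[Proof of Theorem \ref{thm-book}]
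Take a pseudo-Anosov homeomorphism of a closed surface of genus at least $2$, and let $P$ be the universal cover. The two invariant measured foliations define pseudometrics $a$ and $c$ on $P$. We use the following standard facts (see \cite{FLP}, \cite{CT}). Each of $a,c$ is pulled back from the dual $\R$-tree of the corresponding foliation. Their sum $a+c$ is a geodesic metric quasiisometric to $\mathbb H^2$. After passing to a power, there are a lift $\varphi$, a number $\lm>1$ and a half-leaf $u:[0,\infty)\to P$ such that $\varphi$ multiplies $a$ by $\lm$ and $c$ by $\lm^{-1}$, and
\[
\varphi(u(s))=u(\lm s),\qquad a(u(s),u(s'))=|s-s'|,\qquad c(u(s),u(s'))=0 .
\]

\noindent\underline{Construction.} Take a ray $S=[0,\infty)$ and copies $P_n$ of $P$ for $n\in\Z$. Form $V$ by gluing $u(s)\in P_n$ to $\lm^n+s\in S$ for all $n$ and all $s\ge0$. On $S$ put $a(s,s')=|s-s'|$ and $c=0$. Give $V$ the glued pseudometrics $a$ and $c$, and put $V_n=P_n\cup S$. Thus $V_n$ is $P_n$ with the segment $[0,\lm^n]$ attached at one point.

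Projection to a ray in an $\R$-tree shows that each $p\in V$ determines $\rho(p)\in S$ and $\alpha(p),\kappa(p)\ge0$ such that
\[
a(p,s)=\alpha(p)+|\rho(p)-s|,\qquad c(p,s)=\kappa(p)\qquad(s\in S).
\]
For $p\in V_n$ and $q\in V_m$ with $n\ne m$, we then have
\begin{equation}\label{eq-book}
a(p,q)=\alpha(p)+|\rho(p)-\rho(q)|+\alpha(q),\qquad c(p,q)=\kappa(p)+\kappa(q).
\end{equation}
So each $D_i=\lm^ia+\lm^{-i}c$ is a geodesic metric on $V$, and (C1) holds with $E=1$. The map $\varphi$ induces a bijection of $V$ that sends $P_n$ to $P_{n+1}$ and $s\in S$ to $\lm s$. It is an isometry $(V,D_{i+1})\to(V,D_i)$. So it suffices to check (C2) and (C3) for $D_0$.

For $p\in V_n$ and $q\in V_m$ with $n\ne m$, \eqref{eq-book} gives the Gromov products at $0\in S$:
\begin{equation}\label{eq-min}
(p,q)_0=\min\{\rho(p),\rho(q)\}=(p,\rho(q))_0 .
\end{equation}
Given three points, assign each to some $V_n$ containing it. Replace each point that is alone in its $V_n$ by its image under $\rho$. By \eqref{eq-min} the three Gromov products do not change, and the new triple lies in a single $V_n$. The spaces $V_n$ are uniformly hyperbolic, so (C2) follows. The $P_n$ are isometrically embedded and uniformly branching, and their union is dense in $V$. This gives (C3).

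Lemma \ref{lem-construct} now gives a hyperbolic bundle $X\to[0,\infty)$ with controlled fibers, all isomorphic to $F=F_0$.\smallskip

\noindent\underline{The boundary of $F$.} Consider a sequence converging to a point of $\pa F$. Either it has a subsequence in one $V_n$, or it has a subsequence whose terms lie in distinct $V_n$. In the second case, \eqref{eq-min} shows that $\rho$ tends to $\infty$ along the subsequence, and that the limit is the endpoint of $S$. So $\pa F$ is the union of the circles $\pa P_n$, all of which contain the endpoint of $S$. Hence $\pa F$ is connected, and $F$ is one-ended by Remark \ref{rmk-components}.\smallskip

\noindent\underline{A point outside the image.} Let $z\in\pa X$ be the endpoint of the vertical ray over $0\in S$, and let $w=(0,0)$. The CT map sends $\pa P_n$ into $\Lambda_X(P_n\times\{0\})$. So it suffices to show, for each fixed $n$, that $z$ is not in this set.

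Consider the map $V\to V_n$ that is the identity on $V_n$ and equals $\rho$ elsewhere. By \eqref{eq-book}, and since $|\rho(p)-\rho(q)|\le a(p,q)$, this map increases neither $a$ nor $c$. So it induces a $1$-Lipschitz retraction of $X$ onto the subgraph spanned by $V_n\times\N_0$. Hence, for $p\in P_n$ and $N\in\N$, some geodesic of $X$ from $(p,0)$ to $(0,N)$ lies in this subgraph.

Put $t=\lm^n\in S$. We have $D_j(q,s)=D_j(q,t)+D_j(t,s)$ for all $q\in P_n$, $s\in[0,t]$ and $j\ge0$. So the geodesic passes within distance $1$ of $(t,j)$ for some $j$. Since $D_j(0,t)\to\infty$ as $j\to\infty$, \eqref{eq-proper} shows that the vertical rays over $0$ and $t$ have different endpoints. Therefore $((t,j),(0,N))_w$ is bounded independently of $j$ and $N$. By (H1), the geodesic passes within a distance of $w$ that depends only on $n$. Thus $((p,0),z)_w$ is bounded independently of $p\in P_n$, as required.
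\end{proof}

\section{Appendix}

The surjectivity statement also holds for metric bundles in the sense of \cite[Definition 1.2]{MS}. It needs neither the uniform strong properness nor the one-endedness assumed in \cite[Theorem 8.8]{Hal}.

\begin{theorem}
Let $X'\to B'$ be a metric bundle with controlled hyperbolic fibers and with $X'$ hyperbolic. If a fiber $F'$ has compact boundary, then the CT map $\pa F'\to\pa X'$ is surjective.
\end{theorem}

\begin{proof}
By \cite[Lemmas 1.20, 1.21]{MS}, recalled in \cite[Section 8]{Hal}, there is a metric graph bundle $X\to B$ with the following properties. Its vertices form a net in $X'$, and this defines a quasiisometry $X\to X'$. That map restricts to uniform quasiisometries from the fibers of $X$ to the corresponding fibers of $X'$. The net in the base can be chosen to contain the point below $F'$. By (H4), $X$ is hyperbolic and has controlled hyperbolic fibers, and the fiber $F$ corresponding to $F'$ has compact boundary. The induced homeomorphisms $\pa F\to\pa F'$ and $\pa X\to\pa X'$ intertwine the two CT maps. So the result follows from Theorem \ref{thm-main}(1).
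\end{proof}

\end{document}
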